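\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\shExt}{\mathcal E\mathit{xt}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\Q}{\mathbb Q}
\renewcommand\O{{\mathcal O}}
\renewcommand\P{{\mathbb P}}

\begin{document}

\title{Resolutions of Lagrangian Degeneracy Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

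\begin{abstract}
Let $\mathcal E,\mathcal F$ be Lagrangian subbundles of a twisted orthogonal or symplectic bundle in characteristic $0$. For every $m$ we construct a natural complex which resolves the locus where $\mathcal E$ and $\mathcal F$ meet in dimension at least $m$, whenever that locus has the expected grade. Its length is the codimension, and it has one explicit summand for each strict partition contained in a staircase. This answers a question of Fulton and Pragacz. The orthogonal case $m=3$ is the resolution of Eisenbud-Popescu-Walter.

We also obtain natural resolutions for all the loci defined by isotropic flag conditions.
\end{abstract}

\maketitle

The syzygies of the degeneracy loci of a map of vector bundles are well understood in characteristic $0$. They were found by Lascoux \cite{La} for general maps, and by J\'ozefiak-Pragacz-Weyman \cite{JPW} for symmetric and alternating maps. Many loci in geometry, however, are defined by a symmetric or alternating matrix only locally. Globally they measure the intersection of two Lagrangian subbundles. Eisenbud, Popescu and Walter \cite{EPW} showed that all strongly subcanonical subschemes of codimension $3$ of a quasiprojective scheme arise in this way. So do the Brill-Noether loci in Prym varieties (De Concini-Pragacz \cite{DP}).

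To fix notation, let $X$ be a locally Noetherian scheme over $\Q$. Let $\mathcal V$ be a vector bundle of rank $2n$ with a nonsingular bilinear form $b$ taking values in a line bundle $L$. We set $\epsilon=1$ if $b$ is symmetric (the {\em orthogonal case}) and $\epsilon=-1$ if $b$ is alternating (the {\em symplectic case}). Two Lagrangian subbundles $\mathcal E,\mathcal F\subset\mathcal V$ determine the loci
\[
Z_m(\mathcal E,\mathcal F)=\{x\in X\mid \dim[\mathcal E(x)\cap\mathcal F(x)]\ge m\},
\]
of expected codimension $c=m(m-\epsilon)/2$. We always assume that $1\le m\le n$ and $c>0$. In the orthogonal case we also assume that $\dim[\mathcal E(x)\cap\mathcal F(x)]\equiv m\pmod 2$ for all $x$. The scheme structure is pulled back from a Schubert variety. Locally it is given by Pfaffians or by minors (\cite{EPW} \S2).

The fundamental classes of these loci are known (Pragacz-Ratajski \cite{PR}, Fulton-Pragacz \cite{FP}). Fulton and Pragacz (\cite{FP} \S9.4) asked for natural resolutions of their structure sheaves, and Theorem 3.1 of \cite{EPW} supplies one for $\epsilon=1$, $m=3$. Since then, classes in $K$-theory have been computed without resolutions by Hudson-Ikeda-Matsumura-Naruse \cite{HIMN} and Anderson \cite{An}. Resolutions have been found for further varieties of symmetric matrices (Lakshmibai-Hodges \cite{LH}) and for loci defined by a global tensor (Benedetti-Filippini-Manivel-Tanturri \cite{BFMT}). Like \cite{JPW}, these constructions do not apply to a general pair of Lagrangian subbundles, because the local matrices do not glue.

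In this paper we answer the question for all $m$ and both signs. The Schur functors in the classical complexes have to be replaced by the following extensions.

\begin{definition}\label{def.K}
For a vector space $U$, put $Z(U)=\Lambda^2U$ if $\epsilon=1$, and $Z(U)=S^2U$ if $\epsilon=-1$. Let $\mathfrak h=(\mathcal V\otimes U)\oplus(L\otimes Z(U))$ be the Lie algebra in which the second summand is central and $[v\otimes u,v'\otimes u']=b(v,v')\otimes uu'$. The bundles $\K^\lambda(\mathcal F)$ are the multiplicities of the Schur functors $\Sigma^\lambda U$ in a quotient of the enveloping algebra:
\begin{equation}\label{heis}
\mathrm U(\mathfrak h)/\mathrm U(\mathfrak h)(\mathcal F\otimes U)=\bigoplus_\lambda\K^\lambda(\mathcal F)\otimes\Sigma^\lambda U .
\end{equation}
We also put $\K_\lambda(\mathcal F):=\K^\lambda(\mathcal F)^*\otimes L^{|\lambda|}$.
\end{definition}

By the Poincar\'e-Birkhoff-Witt theorem these bundles have filtrations with
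\begin{equation}\label{graded}
\operatorname{gr}\K^\lambda(\mathcal F)=\bigoplus_\pi\Sigma^{\lambda/\pi}(\mathcal V/\mathcal F)\otimes L^{|\pi|/2},\qquad
\operatorname{gr}\K_\nu(\mathcal E)=\bigoplus_\pi\Sigma^{\nu/\pi}\mathcal E\otimes L^{|\pi|/2}.
\end{equation}
Here $\pi$ runs over the partitions with even columns if $\epsilon=1$, and with even rows if $\epsilon=-1$.

In the orthogonal case we call every integer {\em admissible}, and in the symplectic case we call the even integers admissible. Let $I_m$ be the set of pairs $\alpha=(k,\nu)$, where $k$ is admissible, $0\le k\le m-\epsilon$, and $\nu$ is a partition in the rectangle with $k$ rows and $m-\epsilon-k$ columns. Let $\lambda_m(\alpha)$ be the transpose of the complement of $\nu$ in this rectangle, and put
\[
|\alpha|:=k(k+\epsilon)/2+|\nu| .
\]
The numbers $\nu_i+k-i+(1+\epsilon)/2$, for $1\le i\le k$, form a strict partition of $|\alpha|$. This identifies $I_m$ with the set of strict partitions contained in the staircase with $c$ boxes. Finally let $M$ be the natural square root (see \S\ref{sect.res}) of
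\[
M^2=\det\mathcal E\otimes\det\mathcal F\otimes L^{-n-m}.
\]
In the symplectic case only even powers of $M$ are defined or used.

\begin{theorem}\label{main}
There is a complex of vector bundles
\[
0\to\mathcal C_c\to\dots\to\mathcal C_1\to\mathcal C_0=\O_X
\]
with terms
\[
\mathcal C_p=\bigoplus_{\substack{\alpha=(k,\nu)\in I_m\\ |\alpha|=p}}
\K_\nu(\mathcal E)\otimes\K^{\lambda_m(\alpha)}(\mathcal F)\otimes M^k\otimes L^{k(k+\epsilon)/2}
\]
and with the following properties, where $Z=Z_m(\mathcal E,\mathcal F)$.

\textup{(a)} It is functorial for isomorphisms of $(\mathcal V,L,b,\mathcal E,\mathcal F)$ and commutes with arbitrary base change.

\textup{(b)} It is exact away from $Z$, and $H_0(\mathcal C)=\O_Z$.

\textup{(c)} If $Z$ has grade $c$, then $\mathcal C$ is a resolution of $\O_Z$.
\end{theorem}

The extreme case $m=n$ gives resolutions of the diagonals of all Lagrangian Grassmannians and spinor varieties. Theorem \ref{flags} below gives natural resolutions for the more general loci in which $\mathcal F$ is replaced by an isotropic flag. Those resolutions are larger, and their terms are described through Demazure modules. Unlike \cite{EPW}, we need characteristic $0$ throughout, and we do not prove a converse structure theorem.

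We use the method of Beilinson \cite{Be} and Kapranov \cite{Ka}: we expand the structure sheaf of the universal locus in an exceptional collection on the Lagrangian Grassmannian. In the range we need, the bundles $\K^\lambda$ are models for the exceptional objects introduced by Kuznetsov-Polishchuk \cite{KP}. In the symplectic case Fonarev \cite{Fo1} \cite{Fo2} proved that the collection of \cite{KP} is full and found the left duals of its blocks; see also Guseva-Novikov \cite{GN}. Full exceptional collections of another kind exist on all flag varieties by Samokhin-van der Kallen \cite{SK}. To obtain a resolution we need a collection whose entire dual collection is known and has no higher cohomology on the universal locus, and we need to identify the spaces of sections. We prove these facts directly, using the Clifford algebras of $V\otimes W$ as a form on an auxiliary space $W$ degenerates. Clifford algebras entered this subject with Kapranov's work on quadrics \cite{Ka}, and related Lie superalgebras were used to construct resolutions by Sam \cite{Sa}.

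\subsection{Structure of the paper}
In Section \ref{sect.bundles} we collect some facts on homogeneous bundles. In Section \ref{sect.van} we prove a vanishing theorem for the $\K_\nu$, and in Section \ref{sect.cliff} we use it to construct two dual collections (Theorem \ref{dual}). Section \ref{sect.locus} computes the cohomology of the second collection on the universal locus (Theorem \ref{sections}). In Section \ref{sect.res} we prove Theorem \ref{main} and its analogue for flags. Section \ref{sect.ex} contains examples.

\section{Bundles on the Lagrangian Grassmannian}\label{sect.bundles}

In this section we set up the universal situation, in which we remain until Section \ref{sect.res}. Let $V$ be a split orthogonal or symplectic space of dimension $2n$ over $\Q$, with $n\ge2$ if $\epsilon=1$. Let $G$ be $\mathrm{Spin}(V)$ or $\mathrm{Sp}(V)$. By points we mean geometric points.

Let $Y$ be a connected component of the variety of Lagrangian subspaces of $V$, and let $E$ be its tautological subbundle, so that $V/E=E^*$. We have $\Pic Y=\mathbb Z$. For admissible $k$ we write
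\[
\O(k):=(\det E^*)^{k/2},
\]
which is a $G$-equivariant line bundle. The transpose of a partition $\lambda$ is denoted by $\lambda'$.

\subsection{Clifford modules}
In each degree the left side of \eqref{heis} is defined by generators and relations which are multilinear in $U$. By Schur-Weyl duality \eqref{heis} therefore holds, with the same $\K^\lambda$, when $U$ is a super vector space. Let $U$ be purely odd, with underlying space $W$ of dimension $k$. Then $Z(U)$ becomes
\[
Z_W:=S^2W\quad(\epsilon=1),\qquad Z_W:=\Lambda^2W\quad(\epsilon=-1).
\]
We have $\dim Z_W=k(k+\epsilon)/2$ and $\det Z_W=(\det W)^{k+\epsilon}$. The ring $R:=\Sym Z_W$ is the coordinate ring of the space of $\epsilon$-symmetric forms $q$ on $W$. The enveloping algebra is the Clifford algebra over $R$ of the symmetric form $b\otimes q$ on $V\otimes W$. Its module \eqref{heis} is
\begin{equation}\label{cliff}
T_E(W)=\bigoplus_{\lambda_1\le k}\K^\lambda(E)\otimes\Sigma^{\lambda'}W .
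\end{equation}
This is a vector bundle of rank $2^{nk}$ on $Y\times\Spec R$, and its restriction to $q=0$ is $\Lambda(E^*\otimes W)$. If $q$ is nondegenerate, then the Clifford algebra at $q$ is a matrix algebra of size $2^{nk}$, and the fibers of $T_E(W)$ over $q$ are simple modules.

\subsection{Schur complexes and Bott's theorem}
Let $0\to A\to B\to C\to0$ be an exact sequence of vector bundles. Then $\Sigma^\lambda C$ has a left resolution with terms $\Sigma^{a'}A\otimes\Sigma^{\lambda/a}B$ in homological degree $|a|$, where $a\subset\lambda$. Dually, $\Sigma^\lambda A$ has a right resolution with terms $\Sigma^{\lambda/a}B\otimes\Sigma^{a'}C$ in cohomological degree $|a|$. These are the {\em Schur complexes} of \cite{ABW}. Applied to $0\to E\to V\to E^*\to0$, they trade Schur functors of $E$ for those of $E^*$, exchanging rows and columns.

\begin{lemma}\label{bott}
Let $\kappa$ and $\mu$ be partitions with at most $h$ and $\ell$ rows respectively, and let $s$ be admissible. Then $\RG(Y,\Sigma^\kappa E\otimes\Sigma^\mu E^*(-s))=0$ in each of the following cases\textup:

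\textup{(a)} $2h<s<2(n-\epsilon-\ell)$.

\textup{(b)} $s=2k$ with $0\le k\le n-\epsilon$, and $|\kappa|+|\mu|<k(n-\epsilon-k)$.
\end{lemma}

\begin{proof}
Any summand $\Sigma^\tau E^*$ of $\Sigma^\kappa E\otimes\Sigma^\mu E^*$ satisfies $\tau_i=0$ for $\ell<i\le n-h$, and $\sum|\tau_i|\le|\kappa|+|\mu|$. Put $\rho_i=n-i+(1-\epsilon)/2$ and $x_i=\tau_i+\rho_i-s/2$. By Bott's theorem $\Sigma^\tau E^*(-s)$ has no cohomology unless the $|x_i|$ are distinct, and in the symplectic case nonzero.

(a) For $\ell<i\le n-h$ the $x_i$ decrease in steps of $1$. If $\epsilon=1$ they go from a positive to a negative element of $\frac12\mathbb Z$, so two of them are opposite. If $\epsilon=-1$ they go from an integer $\ge0$ to an integer $\le0$, so one of them vanishes.

(b) We may assume $k>0$. The $x_i$ are integers, so nonzero cohomology forces $\sum|x_i|\ge\sum\rho_i$. But $\sum|\rho_i-k|=\sum\rho_i-k(n-\epsilon-k)$. Hence $\sum|\tau_i|\ge k(n-\epsilon-k)$.
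\end{proof}

\section{A vanishing theorem}\label{sect.van}

In this section we compute the cohomology of certain twists of $\K_\nu(E)$. We interpret it as cohomology on an open subset of a larger Lagrangian Grassmannian, and we remove the boundary by the weight argument of Teleman \cite{Te}.

\begin{proposition}\label{vanish}
Let $\nu$ have at most $h$ rows and at most $n-\epsilon-h$ columns. Let $t\ge0$ be admissible, and let $\mu$ have at most $h+t$ rows. Then
\[
\RG(Y,\K_\nu(E)\otimes\Sigma^\mu E^*(t))
\]
vanishes if $|\nu|>|\mu|+th$. If $t=0$ and $|\nu|=|\mu|$, it is $\Q$ for $\mu=\nu$, and it vanishes for $\mu\ne\nu$.
\end{proposition}

\begin{proof}
Let $U$ be a vector space of dimension $h$, and add the hyperbolic space $U\oplus U^*$ to $V$. Let $\widetilde Y$ be the component of the Lagrangian Grassmannian of $V\oplus U\oplus U^*$ which contains the subspaces $E\oplus U^*$, and let $\widetilde E$ be its tautological bundle. Stratify $\widetilde Y$ by the subvarieties
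\[
Y_i=\{\widetilde E\mid\dim(\widetilde E\cap U)=i\}.
\]

The open stratum has a map $p:Y_0\to Y$, which sends $\widetilde E$ to the image of $\widetilde E\cap U^\perp$ in $U^\perp/U=V$. The unipotent radical of the stabilizer of $U$ has Lie algebra $\mathfrak h$. It acts transitively on the fibers of $p$, and the stabilizer of $E\oplus U^*$ has Lie algebra $E\otimes U$. So $p$ is a bundle of affine spaces, and the functions on a fiber form the graded dual of \eqref{heis}:
\[
p_*\O_{Y_0}=\bigoplus_\kappa\K_\kappa(E)\otimes\Sigma^\kappa U^* .
\]

On $Y_0$ there is an exact sequence $0\to U\to\widetilde E^*\to p^*E^*\to0$. The line bundle $\mathcal L:=(\det\widetilde E^*\otimes\det U^*)^{t/2}$ therefore restricts to $p^*\O(t)$, equivariantly for $\GL(U)$. (If $t$ is odd we replace $\GL(U)$ by its connected double cover. The equivariant Picard group of $Y_0$ is torsion-free, so square roots are unique.) Put
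\[
\mathcal A_a:=\Sigma^{a'}U\otimes\Sigma^{\mu/a}\widetilde E^*\otimes\mathcal L\otimes\Sigma^\nu U\qquad(a\subset\mu).
\]
By the Schur complex, the object to be computed is an iterated extension of the $\RG(Y_0,\mathcal A_a)^{\GL(U)}[\,|a|\,]$.

We claim that
\begin{equation}\label{window}
\RG(Y_0,\mathcal A_a)^{\GL(U)}=\RG(\widetilde Y,\mathcal A_a)^{\GL(U)} .
\end{equation}
For $i\ge1$ the stratum $Y_i$ is smooth. If $N$ is its normal bundle, the local cohomology sheaf of $\mathcal A_a$ along $Y_i$ is filtered by the bundles $\mathcal A_a\otimes\det N\otimes S^jN$, $j\ge0$. It suffices to show that these have no invariant cohomology.

Now $Y_i$ is fibered over the Grassmannian of $i$-planes $U_1\subset U$. Fix $U_1$, and let $\gamma$ be the one-parameter subgroup of $\GL(U)$ with weight $1$ on $U_1$ and weight $0$ on a complement. It fixes the fiber over $U_1$ pointwise. At a point of this fiber $\widetilde E^*$ has weight $-1$ with multiplicity $i$, and its other weights are $0$. The tangent space to $\widetilde Y$ is $Z(\widetilde E^*)$. The tangent space to $Y_i$ is the sum of its weight $0$ part and $\Hom(U_1,U/U_1)$. So $N$ has weight $-1$ with multiplicity $in$, weight $-2$ with multiplicity $i(i-\epsilon)/2$, and no other weights. Thus $\det N$ has weight $-i(n+i-\epsilon)$.

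The four factors of $\mathcal A_a$ have weights at most $i(h+t)$, $0$, $-it$ and $i(n-\epsilon-h)$. Hence all weights of $\mathcal A_a\otimes\det N\otimes S^jN$ are at most $-i^2<0$. The invariant cohomology on $Y_i$ is the cohomology of the stabilizer of $U_1$ with coefficients in the cohomology of the fiber. It is computed by tensoring with $\Lambda\mathfrak u^*$, where $\mathfrak u=\Hom(U/U_1,U_1)$, and taking invariants under a Levi subgroup containing $\gamma$. Since $\mathfrak u^*$ has weight $-1$, there are no invariants. This proves \eqref{window}.

By the Borel-Weil-Bott theorem $\mathcal A_a$ has no higher cohomology on $\widetilde Y$. Moreover the scalars of $\GL(U)$ act on $H^0(\Sigma^\kappa\widetilde E^*\otimes\mathcal L)$ with weights at least $-|\kappa|-th$. So their weights on $H^0(\mathcal A_a)$ are at least $2|a|+|\nu|-|\mu|-th$. This gives the first assertion. If $t=0$ and $|\nu|=|\mu|$, then only $a=\emptyset$ contributes. The part of weight $-|\mu|$ of the irreducible representation $H^0(\Sigma^\mu\widetilde E^*)$ is $\Sigma^\mu U^*$. We are left with $(\Sigma^\mu U^*\otimes\Sigma^\nu U)^{\GL(U)}$, which gives the second assertion.
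\end{proof}

\section{Families of Clifford modules and dual collections}\label{sect.cliff}

We now construct the two collections. For $\alpha=(k,\nu)\in I_n$ set
\[
e_\alpha:=\K_\nu(E)(-k),\qquad f_\alpha:=\K^{\lambda_n(\alpha)}(E)(-k).
\]

\begin{theorem}\label{dual}
\textup{(a)} We have $\RHom(e_\alpha,e_\alpha)=\Q$, and $\RHom(e_\alpha,e_\beta)=0$ if $\alpha\ne\beta$ and $|\alpha|\le|\beta|$.

\textup{(b)} The $e_\alpha$ generate the bounded derived category $D^b(Y)$.

\textup{(c)} We have $\RG(e_\alpha\otimes f_\alpha)=\Q[-|\alpha|]$, and $\RG(e_\alpha\otimes f_\beta)=0$ if $\alpha\ne\beta$.
\end{theorem}

The proof uses one lemma. Let $k\ge0$ be admissible, let $\dim W=k$, and let $\G\in D^b(Y)$. Then
\[
\N_k(\G):=\RG\bigl(Y,\G\otimes T_E(W)(-k)\bigr)
\]
is a $\GL(W)$-equivariant perfect complex of $R$-modules. We grade it by the degree in $W$. Its derived fiber at $q=0$ is
\[
\overline\N_k(\G):=\RG\bigl(Y,\G\otimes\Lambda(E^*\otimes W)(-k)\bigr).
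\]

\begin{lemma}\label{finite}
Suppose that $\N_j(\G)=0$ for all admissible $j$ with $0\le j<k$.

\textup{(a)} We have $\N_k(\G)=\bigoplus_\beta\RG(\G\otimes f_\beta)\otimes\Sigma^{\lambda_n(\beta)'}W$, where $\beta$ runs over the elements of $I_n$ with first entry $k$. In particular $\N_k(\G)=0$ if $k>n-\epsilon$.

\textup{(b)} The complexes $\N_k(\G)$ and $\overline\N_k(\G)$ are both zero or both nonzero. In the second case their nonzero graded pieces of highest degree satisfy
\[
\overline\N_k(\G)_{\rm top}=\N_k(\G)_{\rm top}\otimes(\det W)^{k+\epsilon}\,[k(k+\epsilon)/2].
\]
\end{lemma}

\begin{proof}
We may assume $k>0$. We first show that $\N:=\N_k(\G)$ is supported at $q=0$. Let $q$ have rank $r>0$, and note that $r$ is admissible. Write $W=W_1\oplus W_0$ with $W_0=\ker q$. Then there is an isomorphism of bundles on $Y$
\[
T_E(W)_q(-k)\cong T_E(W_1)_q(-r)\otimes\Lambda(E^*\otimes W_0)(-k+r).
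\]
The first factor has rank $2^{nr}$ and is a module over a matrix algebra of that size. So it is a sum of copies of one line bundle. Its first Chern class is that of $\Lambda(E^*\otimes W_1)(-r)$, which is zero, so it is a trivial bundle. The derived fiber of $\N$ at $q$ is therefore a sum of copies of $\overline\N_{k-r}(\G)$, which vanishes by hypothesis. It follows that $H^*(\N)$ is finite-dimensional.

Now $\overline\N_k(\G)$ is the Koszul complex $\N\otimes\Lambda Z_W$. In the highest degree only $\N_{\rm top}\otimes\det Z_W$ contributes. This proves (b).

For (a), compare weights of $\GL(W)$ first by their first coordinate and then by their degree. All weights of $Z_W$ are positive for this comparison. If $\tau$ is a maximal weight of $H^*(\N)$, then the sum of $\tau$ and the weight of $\det Z_W$ occurs only in the last term of the Koszul complex. Hence it occurs in the cohomology of $\overline\N_k(\G)$. But the weights of $\Lambda(E^*\otimes W)$ have coordinates at most $n$. So $\tau_1\le n-\epsilon-k$. Thus the only summands of \eqref{cliff} which contribute to $\N$ are those where $\lambda$ has at most $n-\epsilon-k$ rows. These $\lambda$ are the $\lambda_n(\beta)$.
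\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
Write $\alpha=(k,\nu)$ and $\beta=(j,\sigma)$. We use the filtrations \eqref{graded} throughout.

(a) We must compute $\RG(\K_\sigma(E)\otimes\K^\nu(E)(k-j))$. Suppose first that $t=k-j\ge0$. Apply Proposition \ref{vanish}, with $h=j$, to the factors $\Sigma^\mu E^*$ of $\K^\nu(E)$. The cohomology vanishes unless $|\sigma|\le|\nu|+tj$, that is, unless
\[
|\alpha|-|\beta|\ge t(t+\epsilon)/2 .
\]
The right side is positive for admissible $t>0$. If $t=0$ and $|\alpha|=|\beta|$, only the factor $\mu=\nu$ can contribute, and the proposition gives the result.

Suppose next that $s=j-k>0$. The Schur complexes express $\K_\sigma(E)$ through Schur functors of $E^*$ with at most $n-\epsilon-j$ rows. After tensoring with $\K^\nu(E)$ there are at most $n-\epsilon-s$ rows. So Lemma \ref{bott}(a) applies with $h=0$.

(b) By (a) the $e_\alpha$ form an exceptional collection. It is therefore enough to show that an object $\G$ vanishes if $\RG(\G\otimes e_\alpha)=0$ for all $\alpha$. By induction on $|\nu|$, the category generated by the $e_\alpha$ contains $\Sigma^\nu E(-k)$ for all $(k,\nu)\in I_n$. By the Schur complexes it then contains all the $f_\beta$. So $\RG(\G\otimes f_\beta)=0$ for all $\beta$. Lemma \ref{finite}(a) now shows by induction that $\N_k(\G)=0$ for every admissible $k\ge0$. The part of degree $0$ of $\N_k(\G)$ is $\RG(\G(-k))$. By Serre duality and Serre vanishing, $\G=0$.

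(c) The bundle $e_\alpha\otimes f_\beta$ is filtered by bundles $\Sigma^\kappa E\otimes\Sigma^\mu E^*(-k-j)$ with $\kappa\subset\nu$ and $\mu\subset\lambda_n(\beta)$. If $k<j$, these have no cohomology by Lemma \ref{bott}(a) with $h=k$ and $\ell=n-\epsilon-j$. If $k>j$, we apply the Schur complexes to both factors and use the same lemma with $h=j$ and $\ell=n-\epsilon-k$.

It remains to treat $j=k$. By the case $k>j$ and induction, Lemma \ref{finite}(a) gives $\N_i(e_\alpha)=0$ for $i<k$. So the lemma applies to $\N_k(e_\alpha)$. We have
\[
\Lambda(E^*\otimes W)(-2k)=\Lambda(E\otimes W^*)\otimes(\det W)^n,
\]
and therefore
\[
\overline\N_k(e_\alpha)=\bigoplus_\mu\RG\bigl(\K_\nu(E)\otimes\Sigma^{\mu'}E\bigr)\otimes\Sigma^\mu W^*\otimes(\det W)^n,
\]
where $\mu$ has at most $k$ rows. The right resolution of $\Sigma^{\mu'}E$ ends with $\Sigma^\mu E^*$ in degree $|\mu|$, and its other terms involve proper subpartitions of $\mu$. By Proposition \ref{vanish} with $h=k$ and $t=0$, the only nonzero summand with $|\mu|\le|\nu|$ is that of $\mu=\nu$, and its first factor is $\Q[-|\nu|]$. So Lemma \ref{finite}(b) gives
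\[
\N_k(e_\alpha)_{\rm top}=\Sigma^\nu W^*\otimes(\det W)^{n-\epsilon-k}[-|\alpha|]=\Sigma^{\lambda_n(\alpha)'}W[-|\alpha|].
\]
This piece has degree $k(n-\epsilon-k)-|\nu|$. All pieces of lower degree vanish by Lemma \ref{bott}(b). Comparison with Lemma \ref{finite}(a) finishes the proof.
\end{proof}

\section{Cohomology on the universal degeneracy locus}\label{sect.locus}

In this section we fix a Lagrangian subspace $F\subset V$, with stabilizer $\widetilde P\subset G$. If $\epsilon=1$ we take for $Y$ the component on which $\dim(E\cap F)\equiv m\pmod2$. Let
\[
\Omega_m=\{E\in Y\mid\dim(E\cap F)\ge m\}
\]
with its reduced structure. It is a Schubert variety of codimension $c$. Hence it is normal and has rational singularities (\cite{BK} Chap.~3). Note that $I_m\subset I_n$. An element $\alpha=(k,\nu)$ of $I_n$ lies in $I_m$ if and only if the first $n-m$ rows of $\lambda_n(\alpha)$ have length $k$, and deleting these rows then gives $\lambda_m(\alpha)$.

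\begin{theorem}\label{sections}
Let $\alpha=(k,\nu)\in I_n$. Then $H^i(\Omega_m,f_\alpha)=0$ for $i>0$, and as $\widetilde P$-modules
\[
H^0(\Omega_m,f_\alpha)\cong
\begin{cases}
\K^{\lambda_m(\alpha)}(F)\otimes(\det F)^{k/2}&\text{if }\alpha\in I_m,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

We first prove the corresponding statement for irreducible bundles. Put $r=n-m$.

\begin{lemma}\label{rows}
Let $k\ge0$ be admissible, and let $\kappa$ have at most $k$ columns and at most $n-\epsilon-k$ rows. If $\kappa=(k^r,\bar\kappa)$, then
\[
\RG(\Omega_m,\Sigma^\kappa E^*(-k))=\Sigma^{\bar\kappa}F^*\otimes(\det F)^{k/2}.
\]
If $\kappa$ is not of this form, the cohomology vanishes.
\end{lemma}

\begin{proof}
The case $r=0$ is trivial. Let $r=1$, and write $V=F\oplus F^*$. Consider nonzero pairs $(v,u)$, where $v\in F^*$ has weight $1$ and the scalar $u$ has weight $2$. In the orthogonal case we require $u=0$. The subspaces
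\[
E_{v,u}=\{(f,zv)\mid f\in F,\ z\text{ a scalar},\ \langle f,v\rangle=zu\}
\]
are Lagrangian. They give a bijective morphism from $\P^{n-1}$ (if $\epsilon=1$) or $\P(1^n,2)$ (if $\epsilon=-1$) to the normal variety $\Omega_{n-1}$, and hence an isomorphism. So we may compute cohomology on the space of nonzero pairs, and take the part of weight $0$.

Write $\O\langle j\rangle$ for the graded line bundles on that space. In weight $0$ they have no cohomology for $-(n-\epsilon)\le j\le-1$. The map $(f,\xi)\mapsto(\xi,\langle f,v\rangle)$ gives an exact sequence
\[
0\to\O\langle-1\rangle\xrightarrow{(v,u)}(F^*\otimes\O)\oplus\O\langle1\rangle\to V/E\to0 .
\]
In particular $\O(-k)$ pulls back to $\O\langle-k\rangle\otimes(\det F)^{k/2}$. By the Schur complex, $\Sigma^\kappa E^*(-k)$ is resolved by sums of bundles
\[
\Sigma^\theta F^*\otimes(\det F)^{k/2}\otimes\O\langle y-x-k\rangle ,
\]
where $\theta$ arises from $\kappa$ by removing a vertical strip of $x$ boxes and then a horizontal strip of $y$ boxes. We have $0\le x\le n-\epsilon-k$ and $0\le y\le k$. So only $x=0$, $y=k$ contributes. Such a term exists exactly when $\kappa_1=k$, and then $\theta$ is $\kappa$ without its first row. The answer is irreducible for a Levi subgroup of $\widetilde P$, so the unipotent radical acts trivially. This proves the case $r=1$.

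For general $r$, let $\Gamma$ be the variety of chains of Lagrangian subspaces $F=E_0,E_1,\dots,E_r$ with $\dim(E_{i-1}\cap E_i)\ge n-1$, where in the orthogonal case we require equality. It is a tower of locally trivial bundles with fiber $\Omega_{n-1}$, so it has rational singularities. The map $g:\Gamma\to\Omega_m$ given by $E_r$ is surjective. If $E_r\cap F$ has dimension $m$, the chains ending in $E_r$ correspond bijectively, through the spaces $E_i\cap F$, to the complete flags in $F/(E_r\cap F)$. So the general fiber of $g$ is an irreducible rational variety.

A theorem of Koll\'ar (\cite{Ko} Theorem 7.1) says that $Rg_*\O=\O$ for a surjection from a smooth projective variety to a projective variety with rational singularities, if the general fiber is connected and its structure sheaf has no higher cohomology. Applying it to a resolution of $\Gamma$, we get $Rg_*\O_\Gamma=\O_{\Omega_m}$. We may therefore compute on $\Gamma$, pushing forward one step at a time. By the case $r=1$, each step either deletes a first row of length $k$ or gives zero.
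\end{proof}

\begin{proof}[Proof of Theorem \ref{sections}]
Put $\lambda=\lambda_n(\alpha)$ and let $\dim W=k$. The bundle $f_\alpha$ is filtered by the $\Sigma^\kappa E^*(-k)$ with $\kappa\subset\lambda$, and the multiplicity of $\kappa$ is that of $\Sigma^{\lambda'}W$ in $\Sigma^{\kappa'}W\otimes R$. So Lemma \ref{rows} gives all the vanishing statements. If $\kappa=(k^r,\bar\kappa)$, then $\Sigma^{\kappa'}W=(\det W)^r\otimes\Sigma^{\bar\kappa'}W$. Hence for $\alpha\in I_m$ the lemma also shows that
\begin{equation}\label{count}
\dim H^0(\Omega_m,f_\alpha)=\dim\K^{\lambda_m(\alpha)}(F).
\end{equation}

We now construct an equivariant injection. Let $\Omega^\circ\subset\Omega_m$ be the open $\widetilde P$-orbit, on which $J:=E\cap F$ has dimension $m$. In the Clifford algebra, $F\otimes W$ generates an exterior algebra, and $J\otimes W$ kills the generator $1\in T_E(W)$. So for $\omega\in\det(F/J\otimes W)$ the vector $\omega\cdot1$ is well defined and is killed by $F\otimes W$. It is nonzero if $\omega\ne0$, because $F/J$ injects into $V/E$. We obtain a map of Clifford modules on $\Omega^\circ$
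\[
T_F(W)\otimes(\det F/J)^k\otimes(\det W)^r\to T_E(W).
\]
At each point of $\Omega^\circ$ this is a nonzero map of free $R$-modules which become simple Clifford modules over the fraction field of $R$. (The generic $q$ is nondegenerate because $k$ is admissible.) Therefore it is injective.

On $\Omega^\circ$ we have $E/J=(F/J)^*$, and so
\[
\O(-k)=(\det F)^{k/2}\otimes(\det F/J)^{-k}.
\]
For odd $k$ this follows from the equality of the squares. Indeed the stabilizer of a point is an intersection of two parabolic subgroups, so it is connected and has no characters of order $2$. The complement of $\Omega^\circ$ has codimension at least $2$ in the normal variety $\Omega_m$. Thus we get an injection
\[
T_F(W)\otimes(\det W)^r\otimes(\det F)^{k/2}\hookrightarrow H^0\bigl(\Omega_m,T_E(W)(-k)\bigr),
\]
equivariant for $\widetilde P\times\GL(W)$. Take the multiplicity of $\Sigma^{\lambda'}W$ on both sides and apply \eqref{count}.
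\end{proof}

\section{The resolutions}\label{sect.res}

In this section we prove Theorem \ref{main} and its analogue for flags. Both come from the following consequence of Theorem \ref{dual}.

\begin{proposition}\label{resolve}
Let $\G$ be a coherent sheaf on $Y$ such that $H^i(\G\otimes f_\alpha)=0$ for all $i>0$ and all $\alpha\in I_n$. Then $\G$ has a canonical finite resolution with terms
\[
C_p=\bigoplus_{|\alpha|=p}e_\alpha\otimes H^0(\G\otimes f_\alpha)\otimes H^p(e_\alpha\otimes f_\alpha)^{*}.
\]
Starting from $\G_0=\G$, it is obtained by splicing the exact sequences
\begin{equation}\label{eval}
0\to\G_{p+1}\to\bigoplus_{|\alpha|=p}e_\alpha\otimes\Hom(e_\alpha,\G_p)\xrightarrow{\ \rm ev\ }\G_p\to0 .
\end{equation}
Any resolution of $\G$ whose $p$-th term is a sum of bundles $e_\alpha$ with $|\alpha|=p$ is isomorphic to this one.
\end{proposition}

\begin{proof}
Let $\mathcal T_p$ be the triangulated category generated by the $e_\alpha$ with $|\alpha|\ge p$. By Theorem \ref{dual}, an object lies in $\mathcal T_p$ if and only if its tensor product with every $f_\alpha$ with $|\alpha|<p$ has no cohomology.

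We construct objects $\G_p\in\mathcal T_p$ with $\RG(\G_p\otimes f_\alpha)=H^0(\G\otimes f_\alpha)[-p]$ for $|\alpha|\ge p$. Given $\G_p$, form the triangle
\[
\G_{p+1}\to\bigoplus_{|\alpha|=p}e_\alpha\otimes\RHom(e_\alpha,\G_p)\to\G_p .
\]
By Theorem \ref{dual}(a), $\G_{p+1}\in\mathcal T_{p+1}$. Tensor with $f_\alpha$ and use Theorem \ref{dual}(c). For $|\alpha|=p$ we find that $\RHom(e_\alpha,\G_p)$ lies in degree $0$, and that the middle term of the triangle is $C_p$. For $|\alpha|>p$ we find the required formula for $\G_{p+1}$.

We have $\G_p=0$ for large $p$. By descending induction the $\G_p$ have no cohomology sheaves in positive degrees, and by ascending induction they have none in negative degrees. So they are sheaves, and the triangles are the exact sequences \eqref{eval}.

In any other resolution of this shape the $(p+1)$-st syzygy lies in $\mathcal T_{p+1}$. By Theorem \ref{dual}(a), the map onto the $p$-th syzygy is then the evaluation map.
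\end{proof}

\subsection{From the universal case to an arbitrary base}
Let $P$ be the group of similitudes of $V$ which preserve $F$. It acts on the line $L$ of values of the form. The bundles of Definition \ref{def.K} are $P$-equivariant.

The triple $(\mathcal V,L,\mathcal F)$ on $X$ is locally isomorphic to the constant triple $(V,L,F)$. So it defines a $P$-torsor over $X$, and $\mathcal E$ defines an equivariant map from this torsor to $Y$. By pullback and descent, any $P$-equivariant complex of vector bundles on $Y$ gives a complex on $X$. This construction is functorial and commutes with base change. It takes $\Omega_m$ to the scheme $Z_m(\mathcal E,\mathcal F)$.

In the orthogonal case we define $M$ as follows. The variety $P$ is a product of $\GL_n$, $\mathbb G_m$ and an affine space. So $\Pic P=0$, and $\O(-1)$ can be $P$-linearized. Its square differs from $\det E\otimes\det F\otimes L^{-n-m}$ by a character of $P$. At a torus-fixed point of $\Omega^\circ$ the latter bundle has fiber $(\det J\otimes L^{-m})^2$. So the character is a square on the maximal torus, and hence on $P$. Thus $\O(-1)$ has a unique linearization $M$ with the required square.

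From now on we linearize $e_\alpha$ as $\K_\nu(E)\otimes M^k$, and we linearize $f_\alpha$ so that $P$ acts trivially on the line $H^{|\alpha|}(e_\alpha\otimes f_\alpha)$. If $\G$ is equivariant for a subgroup of $P$, then so are the sequences \eqref{eval} and the identification of their middle terms with the $C_p$.

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{sections} and Proposition \ref{resolve}, $\O_{\Omega_m}$ has a $P$-equivariant resolution with terms $e_\alpha\otimes H^0(\Omega_m,f_\alpha)$, $\alpha\in I_m$. We claim that as $P$-modules
\[
H^0(\Omega_m,f_\alpha)\cong\K^{\lambda_m(\alpha)}(F)\otimes L^{k(k+\epsilon)/2}.
\]
The group $P$ is generated by the image of $\widetilde P$ and the scalars. For $\widetilde P$, our new linearizations multiply $e_\alpha$ by $(\det F)^{k/2}$ and $f_\alpha$ by its inverse. So for $\widetilde P$ the claim is Theorem \ref{sections}. The scalars act trivially on $Y$, and with weights $2$ on $L$, $-mk$ on $M^k$, and $|\nu|-mk$ on $e_\alpha$. Hence they act with weight $mk-|\nu|$ on $f_\alpha$. Their weight on the right side is
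\[
k(m-\epsilon-k)-|\nu|+k(k+\epsilon)=mk-|\nu|
\]
as well. This proves the claim.

Let $\mathcal C$ be the corresponding complex on $X$. It has the stated terms and satisfies (a). Cokernels commute with pullback, and a bounded exact complex of vector bundles remains exact after pullback. This gives (b). Finally, the acyclicity lemma of Peskine-Szpiro \cite{PS} implies that a complex of vector bundles of length $c$ has no higher homology if it is exact at all points of depth less than $c$. If $Z$ has grade $c$, then these points lie outside $Z$. So (c) follows from (b).
\end{proof}

\begin{corollary}
Suppose that $Z=Z_m(\mathcal E,\mathcal F)$ has grade $c$.

\textup{(a)} In the Grothendieck group of vector bundles on $X$,
\[
[\O_Z]=\sum_{\alpha=(k,\nu)\in I_m}(-1)^{|\alpha|}\,[\K_\nu(\mathcal E)]\,[\K^{\lambda_m(\alpha)}(\mathcal F)]\,[M^k\otimes L^{k(k+\epsilon)/2}],
\]
where the first two factors are given by \eqref{graded}.

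\textup{(b)} If $\epsilon=1$, or if $m$ is odd, then $Z$ is strongly subcanonical of codimension $c$ in the sense of \textup{\cite{EPW}}, and $\omega_{Z/X}$ is the restriction of $(M^{m-\epsilon}\otimes L^c)^{-1}$.
\end{corollary}

\begin{proof}
Part (a) is immediate. In (b) the integer $m-\epsilon$ is admissible, so $\mathcal C_c$ is the line bundle $M^{m-\epsilon}\otimes L^c$. The sheaf $\O_Z$ is perfect of grade $c$. Hence $\shExt^c(\O_Z,\mathcal C_c)$ has annihilator $\mathcal I_Z$, and the other $\shExt$ sheaves vanish. It is generated by the Yoneda class of $\mathcal C$, so it is isomorphic to $\O_Z$. This class comes from $\operatorname{Ext}^{c-1}(\mathcal I_Z,\mathcal C_c)$ because $\mathcal C_0=\O_X$.
\end{proof}

\subsection{Isotropic flag conditions}
Suppose now that we are given a complete flag $\mathcal F_1\subset\dots\subset\mathcal F_n=\mathcal F$. It reduces our torsor to a Borel subgroup $B\subset P$. Each Schubert variety $\Omega\subset Y$ then defines a subscheme $Z_\Omega\subset X$, given by conditions $\dim(\mathcal E\cap\mathcal F_{a_i})\ge i$. These are the loci studied in \cite{PR}. (The integer $m$ now serves only to fix $Y$ and $M$.)

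Let $s$ be the largest admissible integer $\le n-\epsilon$. For $\alpha\in I_n$ let $\mathcal B_\alpha$ be the vector bundle on $X$ associated with the $B$-module $H^0(\Omega,f_\alpha\otimes M^{-s})$. It depends only on $\mathcal V$ and the flag.

\begin{theorem}\label{flags}
Let $\Omega$ be any Schubert variety of $Y$, of codimension $d$. There is a finite complex $\mathcal D$, functorial and compatible with base change, with $H_0(\mathcal D)=\O_{Z_\Omega}$ and
\[
\mathcal D_p=\bigoplus_{\substack{\alpha=(k,\nu)\in I_n\\|\alpha|=p}}\K_\nu(\mathcal E)\otimes M^{k+s}\otimes\mathcal B_\alpha .
\]
The sheaf $\coker(\mathcal D_{d+1}\to\mathcal D_d)$ is locally free. If $Z_\Omega$ has grade $d$, then both $\mathcal D$ and its truncation of length $d$ at this cokernel are resolutions of $\O_{Z_\Omega}$.
\end{theorem}

\begin{proof}
The bundle $f_\alpha(s)$ is filtered by the $\Sigma^\kappa E^*(s-k)$, and $s\ge k$. Each of these is the direct image of a globally generated line bundle on the complete flag variety. Such line bundles have no higher cohomology on Schubert varieties, and their spaces of sections are duals of Demazure modules (\cite{BK} Chap.~3). So Proposition \ref{resolve} applies to $\O_\Omega\otimes M^{-s}$. We tensor its resolution with $M^s$ and transfer it to $X$.

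Since $\Omega$ is Cohen-Macaulay, the $d$-th syzygy on $Y$ is locally free. The part of the complex which resolves this syzygy therefore remains exact on $X$. The truncation has length $d$ and is exact outside $Z_\Omega$, so the acyclicity lemma applies as before.
\end{proof}

\section{Some examples}\label{sect.ex}

In this section we write out Theorem \ref{main} for small $m$. We put $\mathcal Q=\mathcal V/\mathcal F=\mathcal F^*(L)$.

\subsection{Codimension $3$, orthogonal case}
For $m=3$ the complex is
\[
0\to M^2\otimes L^3\to\mathcal E\otimes M\otimes L\to\mathcal Q\otimes M\otimes L\to\O_X .
\]
By the uniqueness in Proposition \ref{resolve}, this is the complex of \cite{EPW} Theorem 3.1. The line bundle called $M$ there is our $M\otimes L$.

\subsection{Codimension $6$, orthogonal case}
Let $m=4$ and $L=\O_X$. Then $\K^{11}(\mathcal F)$ is an extension of $\Lambda^2\mathcal Q$ by $\O_X$, and the complex is
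\begin{multline*}
0\to M^3\to\K_{11}(\mathcal E)\otimes M^2\to\mathcal E\otimes\mathcal Q\otimes M^2\to(S^2\mathcal Q\otimes M^2)\oplus(S^2\mathcal E\otimes M)\\
\to\mathcal E\otimes\mathcal Q\otimes M\to\K^{11}(\mathcal F)\otimes M\to\O_X .
\end{multline*}
For $n=6$ its ranks are $1,16,36,42,36,16,1$. The minimal resolution of the $4\times4$ Pfaffians of a generic $6\times6$ alternating matrix has ranks $1,15,35,42,35,15,1$. So our complexes need not be locally minimal. The reason for the extra generator can be seen for $n=4$. Then $\Omega_4$ is a point on a six-dimensional quadric. It is a local complete intersection, but seven linear forms are needed to cut it out.

\subsection{Codimension $3$, symplectic case}
Let $m=2$ and $L=\O_X$, and put $\delta=\det\mathcal E\otimes\det\mathcal F$. Then $\K^2(\mathcal F)$ is an extension of $S^2\mathcal Q$ by $\O_X$, and the complex is
\[
0\to\Lambda^2\mathcal E\otimes\delta\to\mathcal E\otimes\mathcal Q\otimes\delta\to\K^2(\mathcal F)\otimes\delta\to\O_X .
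\]
In \cite{EPW} Example 9.3 one has $X=\P^5$ and $\mathcal E=\Omega^3_{\P^5}(3)$, while $\mathcal V$ and $\mathcal F$ are constant. For general $\mathcal F$ the locus $Z_2$ is the surface of degree $40$ along which the sextic $Z_1$ is singular. Its resolution is therefore
\[
0\to(\Lambda^2\mathcal E)(-6)\to\mathcal E(-6)^{\oplus10}\to\O_{\P^5}(-6)^{\oplus56}\to\O_{\P^5}\to\O_{Z_2}\to0 .
\]

\end{document}
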